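\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tens}{\otimes}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\glue}{{\diamond}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Composition of observables without an integrability condition]
{Composition of Observables in the General Boundary Formulation without an Integrability Condition}
\author{Claude}
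\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantum observables of a linear bosonic field theory in the general boundary formulation can be composed along every gluing of spacetime regions that the classical theory allows. Earlier composition theorems assume an integrability condition, which fails in simple examples. We remove it by renormalizing the gluing anomaly, a step previously accomplished for fermions. For Schrödinger-Feynman quantization the composite is the quantization of the glued classical observable. This holds for every choice of regulators and comes with an explicit error bound whose constant is optimal. For Berezin-Toeplitz and normal ordered quantization we obtain the composite in closed form. In all three cases the coherent factorization property survives composition. Conversely, the error bound can hold only if the classical solutions glue.
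\end{abstract}

\maketitle

\section{Motivation: Composition and the gluing anomaly}

Consecutive processes in quantum theory are combined by summing over a complete set of intermediate states. The general boundary formulation (GBF) extends this rule from time intervals to spacetime regions. A hypersurface $\Sigma$ carries a Hilbert space $\cH_\Sigma$, and a region $M$ carries a linear amplitude map $\rho_M$ on a dense subspace of $\cH_{\partial M}$. Oeckl proposed in \cite{obs} that an observable in $M$ is another such map $O$. Suppose $\partial M=\Sigma_1\cup\Sigma\cup\overline{\Sigma'}$, with $\Sigma'$ a copy of $\Sigma$, and let $M_1$ result from identifying the two copies. The composite observable $O_1$ in $M_1$ is then required to satisfy
\begin{equation}
 O_1(\psi)\, c=\sum_i O(\psi\tens e_i\tens\iota(e_i))
 \label{eq:glue}
\end{equation}
for any orthonormal basis $\{e_i\}$ of $\cH_\Sigma$. Here $\iota$ implements orientation reversal and $c\in\C\setminus\{0\}$ is the \emph{gluing anomaly factor}. As $M$ may be disconnected, this includes the gluing of two different regions.

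Three quantizations of classical observables $F$ are studied in \cite{obs} for general regions: Schrödinger-Feynman, Berezin-Toeplitz and normal ordered quantization. The central finding is that in a linear field theory they share the \emph{coherent factorization property},
\begin{equation}
 \rho_M^F(K_\xi)=\rho_M(K_\xi)\,\rho_M^{F^{\hat\xi}}(\one) .
 \label{eq:cfp}
\end{equation}
Here $K_\xi$ is a coherent state, $\one$ is the vacuum and $F^{\hat\xi}$ is $F$ translated by a complex solution $\hat\xi$. This concerns a single region. Convergence of (\ref{eq:glue}) is not examined there, although a formal path integral argument suggests a \emph{composition correspondence}: the composite of a Schrödinger-Feynman observable should quantize the glued classical observable.

The correspondence was subsequently proved for Weyl observables, which generate others, by Oeckl \cite{feyn}. Colosi and Oeckl extended it to more general vacua \cite[Theorem~7.2]{genvac}. Like the gluing theorems for amplitudes \cite{hol,aff,ym}, these results are conditional. They assume an \emph{integrability condition}, which says that the Gaussian integral representing $c$ exists and is not zero. For fermions, Oeckl removed this condition by truncating to finitely many modes and renormalizing $c$ \cite{fermi}. For bosons it is retained in \cite{fermi} and in \cite{genvac}, and we know of no later work that removes it.

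The restriction is a serious one. For two time intervals it is closely tied to Shale's Hilbert-Schmidt condition \cite{shale}, which is known to fail for evolution between general Cauchy hypersurfaces \cite{tv}. Moreover, the fermionic remedy does not carry over directly, since a bosonic sum (\ref{eq:glue}) can diverge with a single mode. We give examples of both problems in Section~\ref{sec:ex}. Yet $c$ cancels from all probabilities and expectation values, so its divergence should be harmless.

In this paper we prove that it is. We damp the intermediate states with a one-particle operator $R$, divide by the corresponding factor $c_R$ and let $R$ tend to the identity. The limit exists for every classically allowed gluing and yields the composition correspondence (Theorem~\ref{thm:corr}). The error is controlled by two classical solutions evaluated on $\Sigma$ (Theorem~\ref{thm:est}). Composites exist in all three quantizations and again satisfy (\ref{eq:cfp}), now for the glued region (Theorem~\ref{thm:cfp}). Finally, the gluing of classical solutions is necessary for the error bound (Theorem~\ref{thm:conv}). We work with positive-definite complex structures, as in \cite{obs,hol,feyn}. The Krein spaces of \cite{fermi} and the non-Kähler vacua of \cite{genvac} are not treated.

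The link between products of Gaussian kernels and composition of linear relations is classical when Hilbert-Schmidt conditions hold, see Neretin \cite{ner}. Lill \cite{lill} goes beyond such conditions for Bogoliubov transformations by enlarging Fock space. We keep the Fock spaces and rely instead on an estimate that is uniform in the number of modes.

Section~\ref{sec:rev} collects what we need about linear field theory and its quantization. In Section~\ref{sec:frame} we formulate renormalized composition and relate it to (\ref{eq:glue}). The theorems are stated and proved in Section~\ref{sec:comp}.

\section{Short review of linear field theory and its quantization}
\label{sec:rev}

\subsection{Classical axioms}

We list those parts of the axioms of \cite{hol,feyn} that we shall use.

\begin{itemize}
\item[(L1)] Each hypersurface $\Sigma$ has a separable complex Hilbert space $L_\Sigma$ of germs of solutions. Its inner product $\{\cdot,\cdot\}=g+2\im\omega$ is conjugate linear in the first argument, and multiplication by $\im$ is written $J$. The space $L_{\overline\Sigma}$ is the same real space with the conjugate inner product. Disjoint unions give orthogonal direct sums.
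\item[(L2)] Each region $M$ has a real vector space $K_M$ of configurations, a subspace $L_M$ of solutions and a real vector space $\cD_M$ of linear observables $K_M\to\R$. A linear map $\cD_M\to K_M/L_M$ assigns to $D$ the coset $A_M^D$ of solutions with source $D$. There is a linear boundary value map $\partial_M:\bigcup_D A^D_M\to L_{\partial M}$ such that $L_{\tilde M}:=\partial_M L_M$ is a closed Lagrangian subspace and Green's identity holds,
\begin{equation}
 D(\lambda)=2\omega(\partial_M\lambda,\partial_M\eta)\qquad(\lambda\in L_M,\ \eta\in A^D_M).
 \label{eq:green}
\end{equation}
\item[(L3)] The data of a disjoint union of regions are the direct sums of the data of its parts.
\item[(L4)] If $M_1$ is a region obtained by gluing $M$ as above, there is a linear map $j:K_{M_1}\to K_M$ that cuts configurations open. For $D\in\cD_M$ we have $j^*D:=D\circ j\in\cD_{M_1}$. If $\eta\in A_{M_1}^{j^*D}$, then $j\eta\in A_M^D$ and
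\[
 \partial_M j\eta=(\partial_{M_1}\eta,\eta_\Sigma,\eta_\Sigma)\quad\text{for some }\eta_\Sigma\in L_\Sigma .
\]
\end{itemize}
If only amplitudes are of interest one may take $\cD_M=\{0\}$.

Every $\xi\in L_{\partial M}$ has a unique decomposition $\xi=\xi^\rR+J\xi^\rI$ with $\xi^\rR,\xi^\rI\in L_{\tilde M}$ \cite[Lemma~4.1]{hol}. The map $u\xi:=\xi^\rR-J\xi^\rI$ is a conjugate linear isometric involution with fixed point set $L_{\tilde M}$. We write $\hat\xi:=\xi^\rR-\im\xi^\rI$, an element of the complexification of $L_{\tilde M}$. By (\ref{eq:green}), $D$ descends to the functional $g(\cdot,(\partial_M\eta)^\rI)$ on $L_{\tilde M}$. We denote its norm by $\|D\|_M$ and set $D(\hat\xi):=D(\xi^\rR)-\im D(\xi^\rI)$.

\subsection{States and amplitudes}

The space $\cH_\Sigma$ is the Fock space of holomorphic functions on $L_\Sigma$ for the Gaussian measure $\nu$ with weight $\exp(-\frac12\|\phi\|^2)$, and $\iota$ is complex conjugation. The coherent states $K_\xi(\phi)=\exp(\frac12\{\xi,\phi\})$ satisfy $\langle K_\xi,\psi\rangle=\psi(\xi)$. Their normalized versions are $k_\xi=e^{-\|\xi\|^2/4}K_\xi$, and $\one=K_0$. The displacement operators are
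\begin{equation}
 (U_\zeta\psi)(\phi)=k_\zeta(\phi)\,\psi(\phi-\zeta),\qquad
 U_\zeta U_\xi=e^{\im\omega(\zeta,\xi)}U_{\zeta+\xi} .
 \label{eq:disp}
\end{equation}

We use the following dense subspace $\cH^\circ_\Sigma$. A state $\psi$ belongs to it if $\psi=\psi\circ P$ for the orthogonal projector $P$ onto some finite-dimensional complex subspace $V$, and $|\psi(\phi)|\le \kappa\exp(\frac r4\|P\phi\|^2)$ for some $\kappa$ and some $r<1$. We then say that $\psi$ is \emph{based on} $V$. This subspace contains all coherent states and is stable under $\iota$, tensor products and displacements. The reproducing property gives
\begin{equation}
 \psi=\int_V k_\xi\,\xd m_\psi(\xi),\qquad
 \xd m_\psi(\xi):=\psi(\xi)e^{\|\xi\|^2/4}\,\xd\nu(\xi),
 \label{eq:repr}
\end{equation}
and the complex measure $m_\psi$ has a density with Gaussian decay.

We call a linear map $O:\cH^\circ_\Sigma\to\C$ \emph{regular} if two conditions hold for each $V$. First, $\xi\mapsto O(k_\xi)$ is continuous on $V$ and bounded by a multiple of $e^{\epsilon\|\xi\|^2}$ for every $\epsilon>0$. Second, for $\psi$ based on $V$,
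\begin{equation}
 O(\psi)=\int_V O(k_\xi)\,\xd m_\psi(\xi).
 \label{eq:reg}
\end{equation}
A regular map is determined by its values on coherent states.

The amplitude $\rho_M(\psi)$ is the integral of $\psi$ over $L_{\tilde M}$ with the Gaussian probability measure of weight $\exp(-\frac14\|\phi\|^2)$ \cite{hol}. On $\cH^\circ_{\partial M}$ this is a finite-dimensional integral, and
\begin{equation}
 \rho_M(k_\xi)=\exp\left(-\tfrac12\|\xi^\rI\|^2-\tfrac{\im}{2}g(\xi^\rR,\xi^\rI)\right).
 \label{eq:ampl}
\end{equation}
The integral of $|k_\xi|$ is $\exp(-\frac14\|\xi^\rI\|^2)\le1$. Hence (\ref{eq:repr}) and Fubini's theorem show that $\rho_M$ is defined on all of $\cH^\circ_{\partial M}$ and that each $\rho_M\circ U_\zeta$ is regular.

\subsection{Observables}
\label{sec:obs}

The Schrödinger-Feynman quantization of the Weyl observable $W_D:=e^{\im D}$ is the regular map
\begin{equation}
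 \rho_M^{W_D}:=e^{\frac{\im}{2}D(\eta)}\,\rho_M\circ U_{-\partial_M\eta},\qquad \eta\in A^D_M .
 \label{eq:weyl}
\end{equation}
Inserting (\ref{eq:green}), (\ref{eq:disp}) and (\ref{eq:ampl}) gives the formula derived from the path integral in \cite{feyn},
\begin{equation}
\begin{split}
 \rho_M^{W_D}(K_\xi)&=\rho_M(K_\xi)\exp\left(\im D(\hat\xi)-\tfrac12Q_M(D)\right),\\
 Q_M(D)&:=\|D\|_M^2-\im D(\eta_D).
\end{split}
 \label{eq:weylcoh}
\end{equation}
Here $\eta_D\in A^D_M$ has boundary value in $JL_{\tilde M}$. It is unique up to solutions with zero boundary value, on which all of $\cD_M$ vanishes. Thus $Q_M$ is a quadratic form and (\ref{eq:weyl}) does not depend on $\eta$.

We extend (\ref{eq:weyl}) to two algebras of observables. For the first, let $\cE_n$ be the Fréchet space of entire functions $f$ on $\C^n$ for which $\|f\|_\epsilon:=\sup_z|f(z)|e^{-\epsilon|z|^2}$ is finite for all $\epsilon>0$. We need an elementary form of Wick's theorem.

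\begin{lem}
\label{lem:wick}
The functions $e^{\im t\cdot z}$, $t\in\R^n$, span a dense subspace of $\cE_n$. For each complex symmetric matrix $C$ there is a unique continuous linear map $f\mapsto f_C$ on $\cE_n$ that multiplies $e^{\im t\cdot z}$ by $e^{-t\cdot Ct/2}$. The value $f_C(z)$ is jointly continuous in $(C,z)$, and
\begin{equation}
 \|f_C\|_{2\epsilon}\le(1-4\epsilon\|C\|)^{-n/2}\|f\|_\epsilon\qquad\text{if }4\epsilon\|C\|<1.
 \label{eq:wick}
\end{equation}
\end{lem}
\begin{proof}
By Cauchy's estimate, the homogeneous part of $f$ of degree $k$ has $\epsilon$-norm at most $2^{-k}\|f\|_{\epsilon/4}$. So polynomials are dense. They are in turn limits of combinations of difference quotients in $t$ of $e^{\im t\cdot z}$. By Takagi's factorization, $C=BB^{\mathrm T}$ with $\|B\|^2=\|C\|$. Define $f_C(z)$ as the mean of $f(z+Bx)$ over a standard Gaussian vector $x\in\R^n$. This acts on exponentials as required, and $|z+Bx|^2\le2|z|^2+2\|C\||x|^2$ gives (\ref{eq:wick}). Joint continuity holds for sums of exponentials and passes to their limits by (\ref{eq:wick}).
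\end{proof}

Let $\cC_M$ be the algebra of observables $F=f(D_1,\dots,D_n)$ with $f\in\cE_n$ and $D_a\in\cD_M$. It contains polynomials and Weyl observables, and it is stable under the translations $F^\phi:=F(\cdot+\phi)$, also for complex $\phi$. An identity that is linear and continuous in $f$ need only be checked on Weyl observables. We refer to this as arguing \emph{by density}.

Given a complex valued quadratic form $Q$ on $\cD_M$, set $\sE_QF:=f_C(D_1,\dots,D_n)$, where $t\cdot Ct=Q(\sum_at_aD_a)$. By density this is unchanged when the $D_a$ are expressed through a larger linearly independent family, so it depends only on $F$. Likewise $\sE_Q\sE_{Q'}=\sE_{Q+Q'}$, and $\sE_Q$ commutes with translations. We define
\begin{equation}
 \rho_M^{F,Q}(K_\xi):=\rho_M(K_\xi)\,(\sE_QF)(\hat\xi)
 \label{eq:quant}
\end{equation}
and extend this to $\cH^\circ_{\partial M}$ by (\ref{eq:reg}). The integral converges and is continuous in $f$ by (\ref{eq:wick}). For $F=W_D$ it is a multiple of (\ref{eq:weyl}), so by density we obtain a well defined regular map. It satisfies (\ref{eq:cfp}). The three quantizations of \cite{obs} are the following cases.
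\begin{itemize}
\item $Q=Q_M$ is Schrödinger-Feynman quantization. We write $\rho_M^F:=\rho_M^{F,Q_M}$.
\item $Q=2\|\cdot\|_M^2$ is Berezin-Toeplitz quantization. This follows from \cite[Proposition~4.1]{obs}, that is from (\ref{eq:cfp}), because $D$ has variance $2\|D\|_M^2$ in the measure defining $\rho_M$.
\item $Q=0$ is normal ordered quantization.
\end{itemize}

The second algebra follows the treatment of path integrals by Albeverio and Høegh-Krohn \cite{ahk}. Equip $\cD_M$ with the $\sigma$-algebra generated by the maps $D\mapsto D(\phi)$, $\phi\in K_M$. Let $\cF_M$ consist of the functions $F=\int W_D\,\xd\mu(D)$, with $\mu$ a finite complex measure. Such an $F$ determines $\mu$ and may depend on infinitely many modes. With the total variation norm, $\cF_M$ is a Banach algebra. Whenever we use these algebras we assume the forms $Q_M$ to be measurable. Since $|\rho_M^{W_D}(k_\xi)|\le1$, the formula $\rho_M^F:=\int\rho_M^{W_D}\,\xd\mu(D)$ then defines a regular map.

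For a disjoint union of regions, (L3) shows that (\ref{eq:weyl}) takes products of observables to tensor products of maps. This extends to both algebras. It therefore remains only to study gluing.

\section{A framework for renormalized composition}
\label{sec:frame}

\subsection{Axiomatics}

Let $\partial M=\Sigma_1\cup\Sigma\cup\overline{\Sigma'}$. A \emph{regulator} is a finite rank operator $R\ge0$ on $L_\Sigma$ with $\|R\|<1$. It acts on states by $(\Gamma_R\psi)(\phi):=\psi(R^{1/2}\phi)$. This discards all but finitely many modes and damps high occupation numbers in the remaining ones. The operator $\Gamma_R$ is a positive contraction, and it maps $\cH_\Sigma$ into $\cH^\circ_\Sigma$ because $|\psi(\phi)|\le\|\psi\|e^{\|\phi\|^2/4}$. For a regular map $O$ on $\cH^\circ_{\partial M}$ and $\psi\in\cH^\circ_{\Sigma_1}$ we set
\begin{equation}
 S_R[O](\psi):=\sum_iO\big(\psi\tens\Gamma_Re_i\tens\iota(\Gamma_Re_i)\big),\qquad c_R:=S_R[\rho_M](\one).
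 \label{eq:sum}
\end{equation}

\begin{lem}
\label{lem:sum}
For every orthonormal basis the sum (\ref{eq:sum}) converges absolutely to $O(\psi\tens G_R)$, where $G_R(\phi,\phi'):=\exp(\frac12\{\phi',R\phi\}_\Sigma)$. The map $S_R[O]$ is regular.
\end{lem}
\begin{proof}
The states $\Gamma_Re_i\tens\iota(\Gamma_Re_i)$ are all based on two copies of the range of $R$. Their wave functions are $\langle K_{R^{1/2}\phi},e_i\rangle\langle e_i,K_{R^{1/2}\phi'}\rangle$, which sum to $G_R$ by Parseval's identity. By the Cauchy-Schwarz inequality, their moduli sum to at most $\exp(\frac14\|R\|(\|\phi\|^2+\|\phi'\|^2))$. As $\|R\|<1$, we may sum under the integral (\ref{eq:reg}). Regularity follows from $m_{\psi\tens G_R}=m_\psi\times m_{G_R}$ and Fubini's theorem.
\end{proof}

We shall see in Lemma~\ref{lem:gauss} that $c_R$ never vanishes. We call $O$ \emph{composable} if for each $\psi\in\cH^\circ_{\Sigma_1}$ the limit
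\begin{equation}
 (\glue O)(\psi):=\lim_{R\to1}c_R^{-1}S_R[O](\psi)
 \label{eq:ren}
\end{equation}
exists along \emph{every} sequence of regulators that converges strongly to the identity. The limit is then independent of the sequence. Note that the regulators need not commute with each other or with the dynamics. For spaces $\mathcal O_M$ of observable maps, we replace the gluing axioms (T5b) and (O2b) of \cite{obs} by the following.

\begin{itemize}
\item[(O2b*)] Every $O\in\mathcal O_M$ is composable and $\glue O\in\mathcal O_{M_1}$. Moreover, $\glue\rho_M=\rho_{M_1}$.
\end{itemize}

\subsection{Recovery of standard composition and expectation values}

Suppose $O(\psi\tens e\tens\iota(e'))=\langle e',X_\psi e\rangle$ for a bounded operator $X_\psi$. The sum (\ref{eq:glue}) converges in every orthonormal basis exactly if $X_\psi$ is of trace class. In that case $S_R[O](\psi)=\tr(\Gamma_RX_\psi\Gamma_R)$ tends to $\tr X_\psi$, since $\Gamma_R\to1$ strongly. If (\ref{eq:glue}) holds in this sense for $\rho_M$ and for $O$, then $c_R\to c$ and $\glue O=O_1$. So we recover the original rule.

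The expectation value of \cite{obs} for a subspace of $\cH^\circ_{\Sigma_1}$ with finite orthonormal basis $\{\psi_k\}$ is
\[
 \sum_k\overline{\rho_{M_1}(\psi_k)}\,O_1(\psi_k)\Big/\sum_k|\rho_{M_1}(\psi_k)|^2 ,
\]
provided the denominator is not zero. A common factor in $\rho_{M_1}$ and $O_1$ drops out. Under (O2b*) this number is thus the limit of the same expression formed from $S_R[\rho_M]$ and $S_R[O]$, with no reference to $c_R$.

\subsection{Two gluings that require renormalization}
\label{sec:ex}

Take a harmonic oscillator and glue the two ends of a time interval during which its phase advances by $\theta$. For $R=r\in[0,1)$ we get $c_R=\sum_nr^ne^{\im n\theta}$. At $r=1$ the series diverges for every $\theta$. This is why we need damping in addition to truncation.

Now take the Klein-Gordon field of mass $m>0$ and let $M$ be the disjoint union of $[t_1,t_2]\times\R^3$ and $[t_2,t_3]\times\R^3$. Use the standard complex structure at $t_1$ and $t_3$. On the gluing hypersurface at $t_2$ use the one belonging to another mass $m'>0$. The ratio of the energies $E_k$ and $E'_k$ is bounded above and below. So the two structures define equivalent norms, and the classical axioms are unaffected.

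With the vacuum on the outer boundaries, the two regions give mutually conjugate functionals of the state at $t_2$. One of them is $K_\phi\mapsto\exp(\frac14\{\phi,A\phi\})$, the usual expression for one vacuum in terms of the particles of the other. Here $A$ is conjugate linear and $A^2$ is multiplication by $(E_k-E_k')^2/(E_k+E'_k)^2$ in momentum space. With $A_R:=R^{1/2}AR^{1/2}$, the formula for the norm of a squeezed state gives
\[
 c_R=\det(1-A_R^2)^{-1/2}\ge\exp\left(\tfrac12\tr A_R^2\right).
\]
A non-zero multiplication operator on $\mathrm L^2(\R^3)$ is not compact, so $\tr A^2=\infty$. By Fatou's lemma, $c_R\to\infty$ as $R\to1$. The anomaly factor is infinite, and the composition theorems of \cite{hol,feyn,genvac} do not apply.

\section{Composition}
\label{sec:comp}

\subsection{A Gaussian integral}

We write $L_{\partial M}=L_{\Sigma_1}\oplus Y$ with $Y:=L_\Sigma\oplus L_{\overline{\Sigma'}}$ and regard both summands as subspaces. On $L_{\partial M}$ define
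\begin{gather*}
 s(\xi,\phi,\phi'):=(0,\phi',\phi),\qquad \tilde R:=0\oplus R\oplus R,\\
 \Delta:=0\oplus(1-R)\oplus(1-R),\qquad v:=\tilde Rs .
\end{gather*}
The operators $\tilde R$ and $\Delta$ are positive, commute with $s$ and add up to the projector onto $Y$. The maps $u$, $s$, $v$ and $\Delta s$ are conjugate linear. They are also \emph{symmetric}, in the sense that $\{vx,y\}=\{vy,x\}$. Since $\|v\|<1$, the map $u-v=u(1-uv)$ is invertible. The following lemma does not use (L4).

\begin{lem}
\label{lem:gauss}
We have $c_R=\det(1-uv)^{-1/2}\neq0$, with the principal root taken for each eigenvalue. For $\zeta\in L_{\partial M}$ put $a:=\zeta-v\zeta$ and $p:=(u-v)^{-1}a-\zeta$. Then
\begin{equation}
 \Phi_R(\zeta):=c_R^{-1}\rho_M\big(U_\zeta(\one\tens G_R)\big)=\exp\left(\tfrac14\{a,p\}\right).
 \label{eq:phi}
\end{equation}
Moreover,
\begin{equation}
 u(\zeta+p)=\zeta+vp,\qquad |\Phi_R(\zeta)|=\exp\left(-\tfrac18\big(\|p\|^2-\|vp\|^2\big)\right)\le1 .
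 \label{eq:mod}
\end{equation}
\end{lem}
\begin{proof}
The wave function of $\one\tens G_R$ on $L_{\partial M}$ is $\exp(\frac14\{v\phi,\phi\})$. By (\ref{eq:disp}) and the symmetry of $v$, that of $U_\zeta(\one\tens G_R)$ is
\[
 \exp\left(\tfrac14\{v\phi,\phi\}+\tfrac12\{a,\phi\}-\tfrac14\{a,\zeta\}\right).
\]
Choose a $u$-invariant complex subspace of finite dimension $n$ containing $a$ and the range of $v$. By symmetry, $v$ vanishes on its orthogonal complement. The subspace has an orthonormal basis in $L_{\tilde M}$. In this basis $u$ is complex conjugation and $uv$ is a symmetric matrix $T$ with $\|T\|<1$. Hence $1-T$ has positive definite real part, and
\[
 \int_{\R^n}e^{-\frac14\phi\cdot(1-T)\phi+\frac12\bar a\cdot\phi}\,\frac{\xd^n\phi}{(4\pi)^{n/2}}
 =\det(1-T)^{-1/2}\,e^{\frac14\bar a\cdot(1-T)^{-1}\bar a}.
\]
Here $\bar a\cdot(1-T)^{-1}\bar a=\{a,(1-uv)^{-1}ua\}=\{a,(u-v)^{-1}a\}$. The case $\zeta=0$ gives $c_R$, and (\ref{eq:phi}) follows.

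The first equation of (\ref{eq:mod}) restates $(u-v)(\zeta+p)=a$. Taking squared norms of both sides yields
\[
 2g(\zeta,p)+\|p\|^2=2g(\zeta,vp)+\|vp\|^2.
\]
As $g(\zeta,vp)=g(v\zeta,p)$, this says $g(a,p)=-\frac12(\|p\|^2-\|vp\|^2)$.
\end{proof}

Combining Lemma~\ref{lem:sum} with (\ref{eq:disp}) and (\ref{eq:weyl}), we obtain for $\xi\in L_{\Sigma_1}$ and any $\eta\in A_M^D$,
\begin{equation}
 c_R^{-1}S_R[\rho_M^{W_D}](k_\xi)=e^{\frac{\im}{2}D(\eta)-\im\omega(\partial_M\eta,\xi)}\,\Phi_R(\xi-\partial_M\eta).
 \label{eq:regweyl}
\end{equation}
In particular, the left-hand side has modulus at most one, uniformly in $R$, $D$ and $\xi$.

\subsection{Schrödinger-Feynman quantization}

From here until Section~\ref{sec:conv} we assume (L1)--(L4). The norm of $(u-v)^{-1}$ may diverge as $R\to1$, so we cannot simply pass to the limit in (\ref{eq:phi}). However, a classical solution in the glued region provides an approximate preimage of $a$ under $u-v$. The remainder can then be controlled in the seminorm defined by $\Delta$.

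Let $D\in\cD_M$ and $\xi\in L_{\Sigma_1}$. We can write
\begin{equation}
 \xi=\partial_{M_1}\eta+J\partial_{M_1}\lambda,\qquad\eta\in A_{M_1}^{j^*D},\quad\lambda\in L_{M_1}.
 \label{eq:dec}
\end{equation}
Indeed, choose any $\eta_0\in A_{M_1}^{j^*D}$, decompose $\xi-\partial_{M_1}\eta_0$ along $L_{\tilde M_1}\oplus JL_{\tilde M_1}$ and absorb the first component into $\eta_0$.

\begin{thm}[Gluing estimate]
\label{thm:est}
For every regulator $R$,
\[
 c_R^{-1}S_R[\rho_M^{W_D}](K_\xi)=e^{\delta_R}\,\rho_{M_1}^{j^*W_D}(K_\xi),
\]
where
\begin{equation}
 |\delta_R|\le\{\eta_\Sigma,(1-R)\eta_\Sigma\}+\{\lambda_\Sigma,(1-R)\lambda_\Sigma\}.
 \label{eq:est}
\end{equation}
\end{thm}
\begin{proof}
Set
\[
 \xi':=J\partial_{M_1}\lambda,\qquad z:=-(0,\eta_\Sigma,\eta_\Sigma),\qquad b:=J(0,\lambda_\Sigma,\lambda_\Sigma),
\]
so that $sz=z$ and $sb=-b$. We use $j\eta$ in (\ref{eq:regweyl}), and $\eta$ in the definition (\ref{eq:weyl}) for $M_1$. By (L4) the phase factors agree. It remains to compare $\Phi_R(\zeta)$, for $\zeta=\xi'+z$, with $\rho_{M_1}(k_{\xi'})=\exp(-\frac12\|\xi'\|^2)$.

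By (L4), the vector $y:=-\xi'-b$ equals $-J\partial_Mj\lambda$ and so lies in $JL_{\tilde M}$. Thus $uy=\xi'+b$, while $vy=\tilde Rb$. This gives $(u-v)y=\xi'+\Delta b$. On the other hand, $a=\xi'+\Delta z$. With
\[
 w:=z-b,\qquad x:=(u-v)^{-1}\Delta w,
\]
we therefore have $a=(u-v)y+\Delta w$ and $p=y+x-\zeta$. Symmetry of $u-v$ gives $\{(u-v)y,x\}=\{\Delta w,y\}$. Hence
\begin{align*}
 \{a,p\}&=\{a,y\}+\{\Delta w,y\}+\{\Delta w,x\}-\{a,\zeta\}\\
 &=-2\|\xi'\|^2-\{\Delta z,z\}+\{\Delta b,b\}-2\{\Delta z,b\}+\{\Delta w,x\}.
\end{align*}
Symmetry of $\Delta s$ gives $\{\Delta b,z\}=-\{\Delta z,b\}$. As $sw=z+b$, the three middle terms add up to $-\{\Delta w,sw\}$. The claimed identity thus holds with
\begin{equation}
 \delta_R=\tfrac14\{\Delta w,x-sw\}.
 \label{eq:delta}
\end{equation}

Write $|x|_\Delta^2:=\{x,\Delta x\}$. Since $\tilde R+\Delta\le1$, the map $(y_1,y_2)\mapsto\tilde R^{1/2}y_1+\Delta^{1/2}y_2$ is a contraction. The definition of $x$ reads $ux=\tilde Rsx+\Delta w$. Taking $y_1=\tilde R^{1/2}sx$ and $y_2=\Delta^{1/2}w$ we find
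\[
 \|x\|^2=\|ux\|^2\le\{x,\tilde Rx\}+|w|_\Delta^2 .
\]
Using $\tilde R+\Delta\le1$ again gives $|x|_\Delta\le|w|_\Delta$. Also $|sw|_\Delta=|w|_\Delta$. The Cauchy-Schwarz inequality in (\ref{eq:delta}) now yields $|\delta_R|\le\frac12|w|_\Delta^2$. Finally, the mixed terms in $|z-b|_\Delta^2$ cancel. So $|w|_\Delta^2=|z|_\Delta^2+|b|_\Delta^2$, which is twice the right-hand side of (\ref{eq:est}).
\end{proof}

The constant in (\ref{eq:est}) cannot be lowered. For the oscillator of Section~\ref{sec:ex} with $\theta=\pi$ we have $u=-s$ and $\lambda=0$. Then (\ref{eq:delta}) gives $\delta_R=-\frac{1-r}{1+r}\|\eta_\Sigma\|^2$, which attains the bound at $r=0$.

\begin{thm}[Composition correspondence]
\label{thm:corr}
Let $F\in\cC_M$ or $F\in\cF_M$. Then $\rho_M^F$ is composable and
\begin{equation}
 \glue\rho_M^F=\rho_{M_1}^{j^*F}.
 \label{eq:corr}
\end{equation}
In particular, $\glue\rho_M=\rho_{M_1}$, and axiom (O2b*) holds for the quantization of either algebra.
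\end{thm}
\begin{proof}
Let $\psi\in\cH^\circ_{\Sigma_1}$ be based on $V$. Suppose first that $F=\int W_D\,\xd\mu(D)$. By Lemma~\ref{lem:sum},
\[
 c_R^{-1}S_R[\rho_M^F](\psi)=\iint c_R^{-1}S_R[\rho_M^{W_D}](k_\xi)\,\xd m_\psi(\xi)\,\xd\mu(D).
\]
The integrand has modulus at most one. By Theorem~\ref{thm:est} it converges pointwise to $\rho_{M_1}^{j^*W_D}(k_\xi)$. The measure belonging to $j^*F$ is the image of $\mu$ under $j^*$, so dominated convergence gives (\ref{eq:corr}).

Now let $F=f(D_1,\dots,D_n)$ and put $D_t:=\sum_at_aD_a$. We choose $\eta$ and $\lambda$ in (\ref{eq:dec}) to depend real linearly on $(t,\xi)\in\R^n\times V$, by choosing them on a basis. The formulas in the previous proof then show that
\[
 c_R^{-1}S_R[\rho_M^{W_{D_t}}](k_\xi)=e^{q_R(t,\xi)},\qquad\rho_{M_1}^{j^*W_{D_t}}(k_\xi)=e^{q(t,\xi)},
\]
where $q_R$ and $q$ are complex valued quadratic forms on this real vector space and $q_R-q=\delta_R$. The space is finite-dimensional, so (\ref{eq:est}) implies that the coefficients of $q_R$ converge to those of $q$. Write
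\[
 q_R(t,\xi)=-\tfrac12t\cdot C_Rt+\im t\cdot\ell_R(\xi)+q_R(0,\xi),
\]
with $C_R$ symmetric and $\ell_R:V\to\C^n$ real linear. By Lemma~\ref{lem:sum}, $S_R[\rho_M^F](k_\xi)$ is continuous in $f$. So, by density,
\begin{equation}
 c_R^{-1}S_R[\rho_M^F](k_\xi)=e^{q_R(0,\xi)}f_{C_R}(\ell_R(\xi)).
 \label{eq:cyl}
\end{equation}
The same formula with $q$ in place of $q_R$ gives $\rho_{M_1}^{j^*F}(k_\xi)$. By Lemma~\ref{lem:wick}, (\ref{eq:cyl}) converges to this value for each $\xi$. Moreover $|e^{q_R(0,\xi)}|\le1$, and $C_R$ and $\ell_R$ stay bounded. By (\ref{eq:wick}), for each $\epsilon>0$ the expression (\ref{eq:cyl}) is thus bounded by a multiple of $e^{\epsilon\|\xi\|^2}$, uniformly along the sequence. We integrate against $m_\psi$ and use dominated convergence.
\end{proof}

The right-hand side of (\ref{eq:corr}) is of the same type as the map we started from. So the theorem can be iterated, and the outcome of several gluings depends only on the glued classical observable.

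In the fermionic axiom of \cite{fermi} the modes are cut off sharply, and the difference of the two sides of (\ref{eq:glue}) is required to tend to zero. There is a bosonic counterpart in this form as well, with the sum over occupation numbers taken in the sense of Abel. Its hypothesis holds whenever solutions are determined by their values on $\Sigma_1$, as in the Klein-Gordon example.

\begin{cor}
Suppose $L_{\tilde M}$ contains no vector $(0,\phi,\phi)$ with $\phi\neq0$. Then $c_P:=\lim_{r\uparrow1}c_{rP}$ exists and is not zero for each finite rank orthogonal projector $P$ on $L_\Sigma$. Given $F\in\cC_M$ and $\psi\in\cH^\circ_{\Sigma_1}$, there is a finite-dimensional subspace $V_0\subseteq L_\Sigma$ such that
\[
 \rho_{M_1}^{j^*F}(\psi)\,c_P=\lim_{r\uparrow1}S_{rP}[\rho_M^F](\psi)
\]
holds exactly, as soon as the range of $P$ contains $V_0$.
\end{cor}
\begin{proof}
Form $v$ with $P$ in place of $R$ and suppose $uvx=x$. Then $\|vx\|=\|x\|$, which forces $x\in Y$ and $vx=sx$. So $ux=sx$. The vectors $x+sx$ and $J(x-sx)$ are then fixed by both $u$ and $s$, and vanish by hypothesis. Hence $x=0$. As $1$ is not an eigenvalue of $uv$, the factor $c_{rP}=\det(1-ruv)^{-1/2}$ has a finite non-zero limit.

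Let $V_0$ be spanned by the vectors $\eta_\Sigma$ and $\lambda_\Sigma$ occurring in the second part of the previous proof. That argument only requires $R\to1$ on $V_0$, so it applies to $R=rP$.
\end{proof}

Theorem~\ref{thm:corr} also covers certain non-linear theories. Suppose we are given real interaction terms $I_M\in\cF_M$ that add under disjoint unions and satisfy $I_{M_1}=j^*I_M$. As $\cF_M$ is a Banach algebra, it contains $Fe^{\im I_M}$ for all $F\in\cF_M$. The Schrödinger-Feynman quantizations of these functions, which are the interacting observable maps, thus satisfy the composition correspondence. This holds for any strength of the interaction, and the factor $c_R$ is that of the free theory.

\subsection{Berezin-Toeplitz and normal ordered quantization}

We can now extend the coherent factorization property from single regions to composites. The statement covers the three quantizations of \cite{obs} together with all others of the form (\ref{eq:quant}).

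\begin{thm}[Coherent factorization of composites]
\label{thm:cfp}
Let $Q$ be a complex valued quadratic form on $\cD_M$ and let $F\in\cC_M$. Then $\rho_M^{F,Q}$ is composable and
\begin{equation}
 \glue\rho_M^{F,Q}=\rho_{M_1}^{j^*F'},\qquad F':=\sE_{Q-Q_M}F .
 \label{eq:compq}
\end{equation}
For $\xi\in L_{\Sigma_1}$ let $\hat\xi$ denote a complex solution in $M_1$ with boundary value $\xi^\rR-\im\xi^\rI$. Then
\begin{equation}
 \big(\glue\rho_M^{F,Q}\big)(K_\xi)=\rho_{M_1}(K_\xi)\,\big(\glue\rho_M^{F^{j\hat\xi},Q}\big)(\one).
 \label{eq:cfpglued}
\end{equation}
\end{thm}
\begin{proof}
Since $\sE_Q=\sE_{Q_M}\sE_{Q-Q_M}$, definition (\ref{eq:quant}) gives $\rho_M^{F,Q}=\rho_M^{F'}$. So (\ref{eq:compq}) follows from Theorem~\ref{thm:corr}. By (\ref{eq:cfp}) in $M_1$, the value of (\ref{eq:compq}) on $K_\xi$ is $\rho_{M_1}(K_\xi)$ times the vacuum value of the quantization of $(j^*F')^{\hat\xi}$. As $\sE_{Q-Q_M}$ commutes with translations,
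\[
 (j^*F')^{\hat\xi}=j^*\sE_{Q-Q_M}\big(F^{j\hat\xi}\big).
\]
Applying (\ref{eq:compq}) to $F^{j\hat\xi}$ gives (\ref{eq:cfpglued}).
\end{proof}

For empty $\Sigma$, equation (\ref{eq:cfpglued}) is (\ref{eq:cfp}). In general it says that observables quantized separately in the pieces of a region are all translated by one solution of the whole region. The pieces may even be quantized with different orderings.

The theorem also measures the failure of the composition correspondence that was argued for in \cite{obs}. Let a quantization use the form $Q=Q_M+N_M$ in $M$ and the form $Q'=Q_{M_1}+N_{M_1}$ in $M_1$. Then (\ref{eq:compq}) gives
\[
 \glue\rho_M^{W_D,Q}=\exp\left(\tfrac12N_{M_1}(j^*D)-\tfrac12N_M(D)\right)\rho_{M_1}^{j^*W_D,Q'} .
\]
By scaling $D$, and by density, the correspondence holds for this gluing if and only if $N_M=N_{M_1}\circ j^*$. For Berezin-Toeplitz and normal ordered quantization we have $N_M(D)=\pm\|D\|_M^2+\im D(\eta_D)$, with the upper and lower sign respectively. Both therefore violate the correspondence whenever $\|j^*D\|_{M_1}\neq\|D\|_M$.

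In a single region, \cite[Proposition~4.1]{obs} admits all analytic observables whose complex translates are integrable, a larger class than $\cC_M$. Theorem~\ref{thm:cfp} is false for that class, so some growth restriction is needed. To see this, take one degree of freedom, with complex coordinate $z$ such that $\nu$ has weight $e^{-|z|^2}$. Place the observables $e^{z^2/2}$ and $e^{\bar z^2/2}$ in two consecutive infinitesimally thin regions. Both belong to the larger class and $c_R=1$. For their Berezin-Toeplitz quantizations, the regulated sum on the vacuum in the occupation number basis is
\[
 \sum_n\binom{2n}{n}\left(\frac r2\right)^{2n}=(1-r^2)^{-1/2},
\]
which diverges as $r\to1$.

\subsection{Recovery of classical gluing}
\label{sec:conv}

We now drop axiom (L4) and show that the regulated sums themselves detect which solutions match across $\Sigma$. The result is an analogue of the Julia-Carathéodory theorem on angular derivatives. The weak compactness step is borrowed from Hilbert space proofs of that theorem, see \cite{amy}.

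\begin{thm}
\label{thm:conv}
Assume only (L1) and (L2), and let $L_\Sigma\neq\{0\}$. For $D\in\cD_M$ and $\xi\in L_{\Sigma_1}$ the following are equivalent.
\begin{itemize}
\item[(a)] There are $\eta\in A_M^D$ and $\phi\in L_\Sigma$ with $\partial_M\eta=(\xi,\phi,\phi)$.
\item[(b)] There are regulators $R_n\to1$ and a constant $\kappa$ such that for all $n$,
\[
 \big|c_{R_n}^{-1}S_{R_n}[\rho_M^{W_D}](k_\xi)\big|\ge\exp\big(-\kappa(1-\|R_n\|)\big).
\]
\end{itemize}
\end{thm}
\begin{proof}
Assume (a). By (\ref{eq:regweyl}) the modulus in (b) is $|\Phi_R(z)|$ with $z=-(0,\phi,\phi)$. The computation in the proof of Theorem~\ref{thm:est}, with $\xi'=b=0$, makes no use of $M_1$. It gives $|\Phi_R(z)|\ge\exp(-\{\phi,(1-R)\phi\})$. Choose non-zero finite rank projectors $P_n\to1$ with $P_n\phi=\phi$ and put $R_n=(1-1/n)P_n$. Then (b) holds with $\kappa=\|\phi\|^2$.

Assume (b). Choose any $\eta_0\in A^D_M$ and put $\zeta:=\xi-\partial_M\eta_0$. Let $v_n$ and $p_n$ belong to $R_n$ and $\zeta$ as in Lemma~\ref{lem:gauss}. Split $p_n=p_n'+p_n''$ along $L_{\Sigma_1}\oplus Y$. By (\ref{eq:mod}) and (\ref{eq:regweyl}),
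\[
 \|p_n'\|^2+(1-\|R_n\|^2)\|p_n''\|^2\le\|p_n\|^2-\|v_np_n\|^2\le8\kappa(1-\|R_n\|).
\]
As $\|R_n\|\to1$, it follows that $p_n'\to0$ and $\|p_n''\|^2\le8\kappa$. So a subsequence of $p_n$ converges weakly to some $p\in Y$. The operators $\tilde R_n$ are self-adjoint and converge strongly to the projector onto $Y$. Hence $v_np_n$ converges weakly to $sp$ along this subsequence. The first equation of (\ref{eq:mod}) becomes in the limit $u(\zeta+p)=\zeta+sp$. Therefore
\[
 \zeta+\tfrac12(p+sp)=\tfrac12(1+u)(\zeta+p)
\]
lies in $L_{\tilde M}$ and equals $\partial_M\lambda$ for some $\lambda\in L_M$. The solution $\eta:=\eta_0+\lambda$ has boundary value $\xi+\frac12(p+sp)$, which is of the form required in (a).
\end{proof}

Suppose finally that classical data for $M$ and $M_1$ are given with $j^*\cD_M\subseteq\cD_{M_1}$, but with no assumption relating their solutions. If $\xi$ is the boundary value of an element of $A_{M_1}^{j^*D}$, then $|\rho_{M_1}^{j^*W_D}(k_\xi)|=1$ by (\ref{eq:weyl}). Assume that the conclusion of Theorem~\ref{thm:est} holds with any two fixed vectors in place of $\eta_\Sigma$ and $\lambda_\Sigma$. Choosing the projectors $P_n$ above to fix these vectors gives (b), and hence (a). So every such $\xi$ comes from a solution in $M$ that matches across $\Sigma$. At the level of boundary values, the classical gluing axiom is thus necessary for the gluing estimate.

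\begin{thebibliography}{99}

\bibitem{amy} J.~Agler, J.~E.~McCarthy and N.~J.~Young, \emph{A Carathéodory theorem for the bidisk via Hilbert space methods}, Math. Ann. \textbf{352} (2012), 581--624.

\bibitem{ahk} S.~Albeverio and R.~Høegh-Krohn, \emph{Mathematical Theory of Feynman Path Integrals}, Lecture Notes in Math. 523, Springer, 1976.

\bibitem{genvac} D.~Colosi and R.~Oeckl, \emph{Locality and general vacua in quantum field theory}, SIGMA \textbf{17} (2021), 073, arXiv:2009.12342.

\bibitem{ym} H.~G.~Díaz-Marín and R.~Oeckl, \emph{Quantum abelian Yang-Mills theory on Riemannian manifolds with boundary}, arXiv:1712.05537.

\bibitem{lill} S.~Lill, \emph{Implementing Bogoliubov transformations beyond the Shale-Stinespring condition}, arXiv:2204.13407.

\bibitem{ner} Yu.~A.~Neretin, \emph{Categories of Symmetries and Infinite-Dimensional Groups}, Oxford University Press, 1996.

\bibitem{obs} R.~Oeckl, \emph{Observables in the general boundary formulation}, in: Quantum Field Theory and Gravity, Birkhäuser, 2012, arXiv:1101.0367.

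\bibitem{hol} R.~Oeckl, \emph{Holomorphic quantization of linear field theory in the general boundary formulation}, SIGMA \textbf{8} (2012), 050, arXiv:1009.5615.

\bibitem{aff} R.~Oeckl, \emph{Affine holomorphic quantization}, arXiv:1104.5527.

\bibitem{feyn} R.~Oeckl, \emph{Schrödinger-Feynman quantization and composition of observables in general boundary quantum field theory}, arXiv:1201.1877.

\bibitem{fermi} R.~Oeckl, \emph{Free Fermi and Bose fields in TQFT and GBF}, SIGMA \textbf{9} (2013), 028, arXiv:1208.5038.

\bibitem{shale} D.~Shale, \emph{Linear symmetries of free boson fields}, Trans. Amer. Math. Soc. \textbf{103} (1962), 149--167.

\bibitem{tv} C.~G.~Torre and M.~Varadarajan, \emph{Functional evolution of free quantum fields}, Class. Quantum Grav. \textbf{16} (1999), 2651--2668.

\end{thebibliography}

\end{document}
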